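\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Variance of the nodal count]{A linear lower bound for the variance of the nodal count on quantum graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n$-th eigenfunction of a quantum graph with $\beta$ independent cycles has $n-1+\sigma_n$ zeros, where $0\le\sigma_n\le\beta$. Alon, Band and Berkolaiko conjectured that, for rationally independent edge lengths, the variance of $\sigma_n$ is of order $\beta$. We prove the conjectured lower bound for all large simple graphs whose degrees lie between $3$ and a fixed number $\Delta$. The constant depends only on $\Delta$. The result covers lattices, ladders and expanders, and needs no information on whether the eigenfunctions are localized. The proof uses local deformations of the graph which split or merge nodal points at one vertex and leave the rest of the eigenfunction unchanged. By analyticity of the scattering data, deformations at different places produce exactly orthogonal observables.
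\end{abstract}

\maketitle

\section{Introduction}

By Sturm's theorem, the $n$-th eigenfunction of an interval has $n-1$ zeros. On a metric graph with $\beta$ independent cycles a generic eigenfunction may have up to $\beta$ additional zeros \cite{GSW,Ber,BBS}. Their number is called the nodal surplus. Band, Berkolaiko and Smilansky \cite{BBS} attached leads to the graph and followed the zeros of the scattering solution. They found that the surplus changes when nodal points split or merge at vertices, and they obtained exact formulas for graphs with disjoint cycles. The surplus was later identified with a magnetic Morse index \cite{BWey}, and it was shown to vanish identically only on trees \cite{Band}.

For a large graph the natural question is statistical. Gnutzmann, Smilansky and Weber \cite{GSW} proposed that the fluctuations of the nodal count are universal. Alon, Band and Berkolaiko proved that the surplus has a limiting distribution with mean $\beta/2$ \cite{ABB1}. They then formulated the nodal universality conjecture \cite[Conjecture 3.1]{ABB2}, see also the survey \cite{BG}. It asserts that the distribution becomes Gaussian as $\beta\to\infty$, and that its variance lies between $\beta/C$ and $C\beta$. They verified it for graphs with disjoint cycles, for graphs made of loops and tails, and for graphs with two vertices. For complete graphs, square lattices, ladders and random graphs their evidence is numerical.

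It is not clear a priori that the surplus has to fluctuate at all. On two vertices joined by three edges its limiting distribution is a point mass \cite{BBW}. When cycles overlap, the surplus has no evident decomposition into independent parts, since a change in one edge can alter the eigenfunction everywhere. In this paper we prove the lower bound of the conjecture for all simple graphs of bounded degree without leaves.

The rest of this section fixes the notation and states the theorem. Section~\ref{sec:open} studies graphs with open edges and derives the orthogonality relation that replaces independence. Section~\ref{sec:dyn} builds test functions from the local dynamics of nodal points. Section~\ref{sec:sites} shows that every graph carries linearly many of them, and Section~\ref{sec:disc} discusses what is left. Some standard estimates are collected in the appendix.

\subsection{Quantum graphs and the nodal count}

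Throughout, $\Gamma=(\V,\E)$ is a finite connected graph without loops or multiple edges, and
\[
3\le\deg x\le\Delta\qquad\text{for all }x\in\V .
\]
Its number of independent cycles is $\beta=|\E|-|\V|+1$. Each edge $e$ is an interval of length $\ell_e$. We consider the operator $-d^2/dx^2$ with Neumann--Kirchhoff conditions: functions are continuous, and their outgoing derivatives sum to zero at each vertex. Vertices of degree two are invisible for these conditions, so nothing is lost by excluding them.

An eigenfunction is \emph{generic} if its eigenvalue $k_n^2$ is simple and it vanishes at no vertex. Its number of zeros is then written as $n-1+\sigma_n$. If the lengths are rationally independent, the generic eigenfunctions have density one and each value of $\sigma_n$ has a limiting frequency \cite{ABB1}. Let $\sigma$ be a random variable with these frequencies as its law.

\begin{thm}\label{thm:main}
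For every $\Delta\ge3$ there are $c>0$ and $\beta_0$ with the following property. If $\Gamma$ is a connected simple graph with degrees between $3$ and $\Delta$ and with $\beta\ge\beta_0$, then for any rationally independent edge lengths
\[
\Var(\sigma)\ge c\,\beta .
\]
\end{thm}

Unless stated otherwise, $c$, $C$ and implied constants depend only on $\Delta$. Distances are combinatorial, $B(x,r)$ is the subgraph induced on a ball, and matrix norms are operator norms.

\subsection{The secular manifold}

Put $\kappa_e=k\ell_e \bmod 2\pi$ and $z_e=e^{i\kappa_e}$. A solution on the edge $e=xy$ with end values $f_x,f_y$ has outgoing derivative $kp_{e,x}$ at $x$, where
\[
p_{e,x}=\frac{f_y-f_x\cos\kappa_e}{\sin\kappa_e}.
\]
The vertex conditions become $Mf=0$, with $(Mf)_x=\sum_{e\ni x}p_{e,x}$. The symmetric matrix $M$ has the quadratic form
\begin{equation}\label{eq:M}
\langle f,Mf\rangle=\frac i2\sum_{e=xy}\left(\frac{1-z_e}{1+z_e}\,|f_x+f_y|^2+\frac{1+z_e}{1-z_e}\,|f_x-f_y|^2\right).
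\end{equation}

Suppose that the eigenfunction is generic and no $\sin\kappa_e$ vanishes. Then
\begin{equation}\label{eq:sigma}
\sigma_n=\#\{e=xy:\ f_xf_y\sin\kappa_e<0\}-n_+(M),
\end{equation}
where $n_+$ counts positive eigenvalues. Indeed, the edge $e$ carries $\lfloor k\ell_e/\pi\rfloor$ zeros, and one more if $f_xf_y\sin\kappa_e<0$ \cite{GSW,BBS}. On the other hand, $n-1$ is the Morse index of the form $\int(|f'|^2-k^2|f|^2)$. This form is the direct sum of its restriction to functions vanishing at the vertices, of index $\sum_e\lfloor k\ell_e/\pi\rfloor$, and its restriction to edgewise solutions, where it equals $-k\langle f,Mf\rangle$. See \cite{BBG} for related formulas.

The \emph{secular manifold} $\Sigma\subset\T^\E$ consists of the phases $\kappa$ for which an eigenfunction exists. By \eqref{eq:sigma}, the surplus is a function $\sigma(\kappa)$ on $\Sigma$. The equation of $\Sigma$ is quadratic in each $z_e$. For an edge $e$ we define a probability measure $\mu_e$ on $\Sigma$ as follows. Choose all phases except $\kappa_e$ independently and uniformly, and then choose one of the two solutions $\kappa_e$ with equal probabilities.

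We use the following known facts about the Barra--Gaspard measure \cite{BarGas,BWinn,CdV}. They are proved in this setting in \cite[Section 3 and Appendix A]{ABB1}.

\begin{prop}\label{prop:BG}
Each $\mu_e$ is carried by the set of points with a generic eigenfunction. This set is a smooth hypersurface whose normal has no zero component. For rationally independent lengths, the law of $\sigma$ is the law of $\sigma(\kappa)$ under $\sum_e\ell_e\mu_e/\sum_e\ell_e$.
\end{prop}

In particular, the measures $\mu_e$ are mutually absolutely continuous. Hence a condition which holds Lebesgue almost everywhere, and does not involve at least one of the phases, holds almost everywhere for each $\mu_e$. Where $\Sigma$ is given by a regular equation $P=0$, we have
\begin{equation}\label{eq:leray}
d\mu_e=\mathrm{const}\cdot|\partial P/\partial\kappa_e|\,\delta(P)\,d\kappa .
\end{equation}

The variance of a mixture is at least the average of the variances. We therefore fix an edge $e_0$, called the \emph{source}, and write $\mu=\mu_{e_0}$. It is enough to prove that $\Var_\mu(\sigma)\ge c\beta$.

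\subsection{Outline of the proof}

We construct $n\ge c\beta$ functions $T_j$ of mean zero which are bounded by one, are orthogonal in $L^2(\mu)$, and satisfy $|\int\sigma T_j\,d\mu|\ge c$. Bessel's inequality then gives the theorem.

As in the Cram\'er--Rao inequality, $T_j$ is the divergence of a vector field. The field moves the eigenfunction at two adjacent vertices only. Thus $\int\sigma T_j\,d\mu$ is a local flux of split and merge events, with no contribution from the rest of the graph. We make $T_j$ antiholomorphic in one nearby variable $z_e$ and holomorphic in all distant ones, which gives exact orthogonality.

It remains to show that the flux does not cancel. For this we condition on an event of small but fixed probability, on which the two vertices are surrounded by almost perfect mirrors. We also need the eigenfunction to have comparable size on several of these mirrors. This is the purpose of Section~\ref{sec:sites}.

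\section{Opening edges of the graph}\label{sec:open}

Formula \eqref{eq:M} makes sense for $|z_e|<1$, and it shows that $\Im M\ge0$. We call an edge \emph{open} if $z_e=0$. An open edge contributes $i$ to the diagonal of $M$ at each of its ends and nothing else. It acts as a pair of leads.

Schur complements of $M$, as well as $-M^{-1}$, are rational functions which are holomorphic in the open polydisc and have nonnegative imaginary part there. We call such functions \emph{Herglotz}. We often freeze some phases at real values and regard the others as variables. Holomorphy then persists for almost all frozen values. To see this, note that a null vector of a principal submatrix of $M$ vanishes at the ends of every edge with $|z_e|<1$. It is therefore a null vector of a principal submatrix involving frozen phases only, and the determinant of the latter is a nonzero rational function. Exceptional null sets of this kind will be ignored.

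Let $e_0=a_1a_2$ and $z_0=z_{e_0}$. Let $G=-M^{-1}$ be computed with the source open. Let $\Psi$ be the matrix formed by the columns $a_1,a_2$ of $G$, and let $g$ be the corresponding $2\times2$ block. Put
\[
U=-J(1+2ig),\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Subscripts on $\Psi$ and $G$ denote restrictions to sets of vertices.

\begin{lem}\label{lem:source}
The matrix $U$ is a holomorphic contraction in the variables $z_e$, $e\ne e_0$. For real phases it is unitary, and the following hold.
\begin{enumerate}
\item $\Im G=\Psi\Psi^*$.
\item The two solutions $z_0=z_\pm$ are the inverses of the eigenvalues of $U$. The eigenfunctions are $\Psi\varphi_\pm$, where $\varphi_\pm$ are the orthonormal eigenvectors of $U$. Moreover,
\begin{equation}\label{eq:res}
-M(z_0)^{-1}=G-2iz_0\,\Psi(1-z_0U)^{-1}J\Psi^T .
\end{equation}
\item If the other edges at $a_1$ have independent uniform phases and all remaining phases are frozen, then $\Prob(|z_+-z_-|<\eta)\le C\eta^{1/(2\Delta)}$.
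\end{enumerate}
\end{lem}

\begin{proof}
The identity $\Im G=G(\Im M)G^*$ gives (1). It also gives $\Im g\ge gg^*$, with equality for real phases. This says that $1+2ig$ is a contraction, and unitary for real phases.

Closing the source adds $W=-2iz_0J(1+z_0J)^{-1}$ to the block $\{a_1,a_2\}$ of $M$, and
\[
W^{-1}-g=\frac{i}{2z_0}J(1-z_0U).
\]
The resolvent identity now gives \eqref{eq:res}. A null vector of $M(z_0)$ has the form $\Psi\varphi$ with $\varphi=Wg\varphi$, which proves (2).

Since $1+2ig$ is symmetric and unitary, $|z_+-z_-|=2|r|$, where $r=1+2ig_{11}$. Multiply the variables of the other edges at $a_1$ by a common factor $\zeta$. By \eqref{eq:M}, $r$ is a rational function of $\zeta$ of degree at most $2\Delta$. It has no poles in the disc, and $r(0)=1-2/\deg a_1\ge1/3$. Hence $|r|\ge c\prod_j|1-\zeta/\zeta_j|$ on the circle, where the $\zeta_j$ are its zeros. Each factor is smaller than $\eta$ on a set of measure $O(\eta)$, and (3) follows.
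\end{proof}

The next lemma expresses the one-sidedness of the Fourier spectrum of $\mu$. This property underlies the summation formulas of Kurasov and Sarnak \cite{KS}, see also \cite{AK}, and it is familiar for Clark measures on the torus \cite{Dou}.

\begin{lem}\label{lem:fourier}
Let $\Phi$ be a bounded function on $\T^\E$ which is continuous at $\mu$-almost every point. Suppose that every frequency $\alpha$ in its Fourier series satisfies, for some $e\ne e_0$,
\[
\text{either}\quad\alpha_{e_0}\ge0>\alpha_e\qquad\text{or}\qquad\alpha_{e_0}\le0<\alpha_e .
\]
Then $\int\Phi\,d\mu=0$. In particular, this holds if every frequency has both a positive and a negative entry away from $e_0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:source}, $\int z^\alpha d\mu$ is the Lebesgue average of $\frac12\Tr(U^{-\alpha_{e_0}})\prod_{e\ne e_0}z_e^{\alpha_e}$. The trace is bounded and holomorphic if $\alpha_{e_0}\le0$, and it is bounded and antiholomorphic if $\alpha_{e_0}\ge0$. So the average vanishes. The Fej\'er means of $\Phi$ converge to $\Phi$ boundedly and $\mu$-almost everywhere.
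\end{proof}

\section{Local dynamics of nodal points}\label{sec:dyn}

\subsection{A deformation that is invisible from outside}

A \emph{core} is an ordered pair $(u,v)$ of adjacent vertices. Let $K$ be the set of edges meeting $u$ or $v$, and let $\partial$ be the set of their other endpoints. Let $\partial_u\subset\partial$ consist of the neighbors of $u$ other than $v$.

Prescribe boundary values $d\in\mathbb R^\partial$ and impose the vertex conditions at $u$ and $v$. Let $w(\kappa)$ be the determinant of the $\{u,v\}$ block of $M$, multiplied by $\prod_{e\in K}\sin^2\kappa_e$. It is a trigonometric polynomial which vanishes whenever one of these sines does. For $w\ne0$ the solution is unique. The values $f_u,f_v$ and all $p_{e,x}$, $e\in K$, are linear in $d$, with coefficients that are trigonometric polynomials divided by a power of $w$. The same is true of the vector
\[
(\Lambda_Kd)_x=\sum_{e\in K,\ e\ni x}p_{e,x},\qquad x\in\partial .
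\]
The contribution of the edges at $u$ to \eqref{eq:sigma} is
\[
s(\kappa,d)=\#\{e=ux:\ f_uf_x\sin\kappa_e<0\}.
\]
Below, $\dv$ is the ordinary divergence in the variables $\kappa_e$, $e\in K$, with $d$ held fixed.

\begin{lem}\label{lem:field}
There is a real vector field $X=\sum_{e\in K}X_e(\kappa,d)\,\partial/\partial\kappa_e$ with the following properties.
\begin{enumerate}
\item The $X_e$ are trigonometric polynomials in $\kappa$ and homogeneous polynomials of an even degree $2D$ in $d$. They contain as factors $f_v$ and any prescribed power of $w$.
\item $(X\Lambda_K)d=0$.
\item Let $d$ be a unit vector with $d_x\ne0$ for all $x\in\partial_u$. For every $Q$ there is $\alpha\in\mathbb Z^K$ with $\min_e\alpha_e<-Q$ and
\[
I_\alpha(d):=\int_{\T^K}s\,\dv(z^\alpha X)\,\frac{d\kappa}{(2\pi)^{|K|}}\ne0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We look for a variation, denoted by a dot, which fixes the value and the derivative at the outer end of every edge joining the core to $\partial$. On such an edge $j$, with inner end $x\in\{u,v\}$, this means
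\[
\dot\kappa_j=-\dot f_x/p_{j,x},\qquad \dot p_{j,x}=-f_x\dot f_x/p_{j,x}.
\]
Let $e=uv$. The vertex condition at $x$ determines $\dot p_{e,x}$ and gives
\[
f_x\dot f_x+p_{e,x}\dot p_{e,x}=b_x\dot f_x,\qquad b_x:=f_x\,p_{e,x}\sum_{j\ni x}\frac1{p_{j,x}},
\]
where the sum includes $e$. The data at the two ends of $e$ must satisfy $f_u^2+p_{e,u}^2=f_v^2+p_{e,v}^2$. This relation is preserved if $\dot f_u=b_v$ and $\dot f_v=b_u$. The remaining relation $f_v=f_u\cos\kappa_e+p_{e,u}\sin\kappa_e$ is preserved if
\[
\dot\kappa_e=(\dot f_u\cos\kappa_e+\dot p_{e,u}\sin\kappa_e-\dot f_v)/p_{e,v}.
\]
The field $\dot\kappa$ is homogeneous of degree zero in $d$. Multiply it by $\big(f_v\prod_{x\in\{u,v\}}\prod_{j\ni x}p_{j,x}\big)^2$ and by a large power of $w$. The result satisfies (1) and (2).

For (3) we exhibit a point at which a nodal point splits at $u$. We aim at $f_u=0$ and $f_v=2$. Choose $\kappa_e\in(0,\pi/2)$ so small that $p_{e,u}=2/\sin\kappa_e>\Delta$. For each other edge $j=ux$ choose
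\[
\sin\kappa_j=-(\deg u-1)\,d_x/p_{e,u}\in(-1,1)\setminus\{0\},
\]
so that $p_{j,u}=-p_{e,u}/(\deg u-1)$. For each other edge $j=vx$, the quantity $p_{j,v}=(d_x-2\cos\kappa_j)/\sin\kappa_j$ takes all real values on $(0,\pi)$. Make it equal to $-p_{e,v}/(\deg v-1)$, where $p_{e,v}=-2\cot\kappa_e\ne0$. Both vertex conditions now hold.

We may also assume that $w\ne0$. The determinant in $w$ is
\[
\Big(\sum_{j\ni u}\cot\kappa_j\Big)\Big(\sum_{j\ni v}\cot\kappa_j\Big)-\frac1{\sin^2\kappa_e}.
\]
Replacing $\kappa_j$ by $\pi-\kappa_j$ for one edge $j\ne e$ at $u$ preserves the construction and changes only the first sum. The determinant cannot vanish for both choices.

At this point $b_v=2(1-(\deg v-1)^2)\ne0$, so $Xf_u\ne0$. Nearby, $s=\deg u-1$ where $f_u>0$, and $s=1$ where $f_u<0$. Thus the real distribution $Xs$ is locally the nonzero singular measure $(\deg u-2)(Xf_u)\,\delta(f_u)$. If (3) failed, then by complex conjugation $I_\alpha$ would vanish whenever $\max_e|\alpha_e|>Q$. Then $Xs$ would be a trigonometric polynomial, which is a contradiction.
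\end{proof}

\subsection{Test functions}

Assume that $e_0\notin K$. Let $\Lambda$ be the Schur complement onto $\partial$ of the matrix \eqref{eq:M} of the graph $\Gamma-\{u,v\}$. It is a Herglotz function of the variables outside $K$. Put
\[
A=\Lambda+\Lambda_K,\qquad \tau=\Tr\adj A .
\]
At $\mu$-almost every point, the kernel of $A$ is spanned by the unit vector $d=\pm f_\partial/\|f_\partial\|$, and $\adj A=\tau\,dd^T$ with $\tau\ne0$.

For $L\ge1$ let $\omega=iL/\det(\Lambda+iL)$. For $\alpha\in\mathbb Z^K$ define on $\Sigma$
\begin{equation}\label{eq:T}
T_\alpha=(\omega\tau)^{D+1}\dv(z^\alpha X)+(D+2)\,z^\alpha(\omega\tau)^D\,\omega X\tau .
\end{equation}
Each term contains $\tau^D$ times a homogeneous polynomial of degree $D$ in $dd^T$. We extend $T_\alpha$ to the whole torus by substituting $\adj A$ for $\tau\,dd^T$. The power of $w$ in $X$ is taken large enough to clear all denominators coming from $\Lambda_K$.

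\begin{lem}\label{lem:T}
\begin{enumerate}
\item The function $T_\alpha$ is bounded by a constant depending only on $\alpha$ and $\Delta$. It is rational and holomorphic in the variables outside $K$. In the phases of $K$ it is $z^\alpha$ times a trigonometric polynomial of degree at most $Q(\Delta)$. The second term of \eqref{eq:T} is $O(1/L)$.
\item For every bounded function $h$ of the phases outside $K$,
\[
\int hT_\alpha\,d\mu=0,\qquad \int\sigma\,hT_\alpha\,d\mu=\int s\,hT_\alpha\,d\mu .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $\|(\Lambda+iL)^{-1}\|\le1/L$ on the polydisc. By Jacobi's identity for the minors of an inverse, $\omega$ times a minor of $\Lambda$ of order $j$ is holomorphic and $O(L^{j+1-|\partial|})$. The entries of $\adj A$ are linear combinations of minors of $\Lambda$ of order at most $|\partial|-1$. Their derivatives in the phases of $K$ involve only orders at most $|\partial|-2$. This proves (1).

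For (2), freeze all phases outside $K$, including that of the source. Consider the manifold
\[
\Omega=\{(\kappa,d):\ w f_v\tau\ne0,\ Ad=0\},
\]
where $\kappa\in\T^K$ and $d$ is a unit vector up to sign. The equations $Ad=0$ are regular there, since $\langle d,(\partial A/\partial\kappa_{uv})d\rangle=f_v^2+p_{uv,v}^2>0$. In an eigenbasis of $A$ one sees that integrating $\delta(Ad)$ over $d$ gives $\delta(\det A)$. Apply \eqref{eq:leray} with $P=\det A$. The conditional measure induced by $\mu$ on $\Omega$ is then proportional to
\begin{equation}\label{eq:cond}
|\tau|\,q(d)\,\delta(Ad),\qquad q(d)=\big|\langle d,(\partial\Lambda/\partial\kappa_{e_0})d\rangle\big|,
\end{equation}
with respect to the uniform measures in $\kappa$ and $d$.

The real and imaginary parts of $\widetilde X=(\omega\tau)^{D+1}z^\alpha X$ are smooth vector fields on the compact space of all pairs $(\kappa,d)$. They preserve $d$ and $Ad$, and they vanish where $w$, $f_v$ or $\tau$ does. Their flows therefore preserve $\Omega$. The divergence of $\widetilde X$ with respect to \eqref{eq:cond} is $\tau^{-1}\dv(\tau\widetilde X)=T_\alpha$, which is bounded. By the change of variables formula, $T_\alpha$ integrates to zero against every bounded function that is invariant under both flows.

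Constants are invariant, and so is $\sigma-s$. Indeed, the values of $f$ outside the core are determined by $d$. The signs of $f_v$ and of all $\sin\kappa_e$ do not change. Finally, $M$ varies continuously with nullity one, so $n_+(M)$ is constant.
\end{proof}

\subsection{Cavities}

An edge with a very small phase almost identifies its endpoints. A large tree of such edges acts as a vertex of large degree, which reflects almost every wave.

For $F\subset\E\setminus\{e_0\}$, the \emph{$\varepsilon$-box} of $F$ is the event that $0<\kappa_e<\varepsilon$ for all $e\in F$. Its $\mu$-measure is $(\varepsilon/2\pi)^{|F|}$. When the phases of $F$ are frozen, $G(0)$ denotes the value of $G$ with all other edges open.

\begin{definition}
An \emph{$N$-cavity} consists of a core, an edge set $F$ disjoint from $K$, and a number $\varepsilon\in(0,1)$. We require that no edge of $K\cup F$ meets $a_1$ or $a_2$, and that the following hold.
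\begin{enumerate}
\item[(C1)] Throughout the $\varepsilon$-box of $F$, $|G_{xy}(0)|\le4/N$ for $x,y\in\partial$.
\item[(C2)] If $\nu$ is the measure $\mu$ conditioned on this box, then
\[
\nu\Big(|d_x|\ge\frac1{10\Delta}\text{ for all }x\in\partial_u\Big)\ge e^{-\sqrt{\log N}} .
\]
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:cavity}
There is $N_0=N_0(\Delta)$ such that every $N$-cavity with $N\ge N_0$ admits a function $T$ on $\T^\E$ with the following properties.
\begin{enumerate}
\item $|T|\le1$, and $T$ is continuous $\mu$-almost everywhere.
\item There is $e\in K$ such that every frequency of $T$ is negative at $e$ and nonnegative outside $K\cup F$.
\item $\int T\,d\mu=0$ and $|\int\sigma T\,d\mu|\ge N^{-1}(\varepsilon/2\pi)^{|F|}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose there is a sequence of counterexamples with $N\to\infty$. We may assume that their cores, together with the edges $K$, are isomorphic. Take $L=N^{1/4}$.

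\emph{Step 1: the vector $d$ can be read from outside.} Under $\nu$ the phases outside $F\cup\{e_0\}$ are independent and uniform. By (C1) and Lemmas~\ref{lem:tail} and~\ref{lem:source}, with probability $1-O(N^{-c})$,
\[
\|G_{\partial\partial}\|\le N^{-3/4},\qquad|z_+-z_-|\ge N^{-1/4},\qquad\|\Lambda_K\|\le N^{1/8}.
\]
Assume these bounds, and suppose that the chosen solution is $z_+$. The $\partial\partial$ block of \eqref{eq:res} is $-A(z_0)^{-1}$. The term with a pole at $z_+$ has range $\mathbb Cd$. Since $\|\Psi_\partial\|^2\le\|G_{\partial\partial}\|$, the other terms have total norm at most $3N^{-1/2}$ at $z_+$. For $\xi\perp d$, project the identity $\xi=A(z_0)^{-1}A(z_0)\xi$ onto $d^\perp$ and let $z_0\to z_+$. This shows that the nonzero eigenvalues of $A$ have modulus at least $N^{1/2}/3$. Hence
\[
iL(A+iL)^{-1}=dd^T+O(N^{-1/4}),\qquad \frac{iL\tau}{\det(A+iL)}=1+O(N^{-1/4}).
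\]
As $\|A-\Lambda\|/L\le N^{-1/8}$, we obtain
\begin{equation}\label{eq:read}
\Pi:=iL(\Lambda+iL)^{-1}=dd^T+O(N^{-1/8}),\qquad\omega\tau=1+O(N^{-1/8}).
\end{equation}

\emph{Step 2: selecting one value of $d$.} Pass to a subsequence along which the law of $d$, conditioned on the event in (C2), converges. Let $d_*$ be in the support of the limit. Put
\[
n=\lfloor(\log N)^{3/4}\rfloor,\qquad \mathcal N=\int\langle d,d_*\rangle^{2n}d\nu,\qquad d\tilde\nu=\mathcal N^{-1}\langle d,d_*\rangle^{2n}d\nu .
\]
By (C2), each fixed neighborhood of $\pm d_*$ has $\nu$-measure at least $e^{-o(n)}$. Therefore $\mathcal N\ge e^{-o(n)}=N^{-o(1)}$, and $d\to\pm d_*$ in $\tilde\nu$-probability.

The function $h=\langle d_*,\Pi d_*\rangle^n$ is holomorphic, bounded by one, and independent of the phases of $K$. By \eqref{eq:read}, both $h$ and $\bar h$ are within $O(nN^{-c})=o(\mathcal N)$ of $\langle d,d_*\rangle^{2n}$ in $L^1(\nu)$. Let $\gamma\in\mathbb Z^K$ be nonzero. Lemma~\ref{lem:fourier} gives $\int z^\gamma h\,d\nu=0$ if $\gamma$ has a negative entry, and $\int z^\gamma\bar h\,d\nu=0$ if it has a positive entry. In both cases $\int z^\gamma d\tilde\nu\to0$. Thus under $\tilde\nu$ the phases of $K$ become uniformly distributed.

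\emph{Step 3: the flux.} By Lemma~\ref{lem:field}, choose $\alpha$ with $\min_e\alpha_e<-Q(\Delta)$ and $I_\alpha(d_*)\ne0$. The proof of that lemma shows that $f_u$ and $f_v$ do not vanish identically in $\kappa$ when $d=d_*$. So the bounded function $s\dv(z^\alpha X)$ is continuous at $(\kappa,d_*)$ for almost every $\kappa$. Lemma~\ref{lem:T} and the first two steps give
\[
\int\sigma hT_\alpha\,d\nu=\int s\,hT_\alpha\,d\nu=\mathcal N\big(I_\alpha(d_*)+o(1)\big).
\]
Multiply $hT_\alpha$ by the indicator of the box and by a fixed small constant. For large $N$ the result satisfies (1)--(3), a contradiction.
\end{proof}

\section{Finding cavities in a graph}\label{sec:sites}

Call a vertex $o$ an \emph{$r$-site} if there is an $N$-cavity with
\[
N_0\le N\le r,\qquad\varepsilon\ge1/r,\qquad K\cup F\subset B(o,r).
\]
We show that, for some $r=r(\Delta)$, a positive proportion of the vertices are $r$-sites. The difficulty lies in (C2), which would fail on a tree: there the source reaches a vertex from one direction only.

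\subsection{Connecting a core to mirrors}

Let $Z\subset\V$ with $|Z|\le N^{1/1000}$, and let $Y$ be the set of vertices outside $Z$ adjacent to $Z$. Let $F_0$ be a forest in $\Gamma-Z$ such that every $y\in Y$ lies in a tree with at least $N$ vertices. Assume that $a_1,a_2$ lie neither in $Z$ nor on $F_0$.

A superscript $0$ will refer to the objects of Section~\ref{sec:open} for the graph $\Gamma-Z$. Define
\[
\psi^\pm=\Psi^0_Y\varphi^0_\pm/\|\Psi^0_Y\|\in\mathbb C^Y .
\]
The denominator is nonzero almost everywhere. Indeed, some vertex of $Y$ is connected to the source in $\Gamma-Z$, and a shortest such path contributes a nonzero monomial to the Taylor series of $\Psi^0_Y$.

A \emph{route} is a core in $Z$ together with a forest $F_1$ of edges meeting $Z$. We require that $F_1$ avoids $u$ and $v$, that each of its trees contains exactly one vertex of $Y$, and that every $x\in\partial$ is joined by $F_1$ to a vertex $y(x)\in Y$. If $x\in Y$, then $y(x)=x$. The route is \emph{balanced} if, for one of the two signs,
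\begin{equation}\label{eq:bal}
\min_{x\in\partial_u}|\psi^\pm_{y(x)}|\ge\max\Big(N^{-4/5},\ \tfrac12\max_{x\in\partial}|\psi^\pm_{y(x)}|\Big).
\end{equation}
This is an event involving only the phases of $\Gamma-Z$ other than that of the source.

\begin{lem}\label{lem:route}
Let $N$ be large in terms of $\Delta$, and let $\varepsilon$ be small in terms of $\Delta$, $N$ and $|F_0|$. Suppose that, conditionally on the $\varepsilon$-box of $F_0$, a route is balanced with probability at least $4e^{-\sqrt{\log N}}$. Then its core, with $F=F_0\cup F_1$, is an $N$-cavity.
\end{lem}

\begin{proof}
The set $F$ is a forest. A tree with at least $N$ vertices meets at least $N$ other half-edges of $\Gamma$, and a tree of $F_0$ of this size meets at least $N/2$ other half-edges of $\Gamma-Z$. Lemma~\ref{lem:contract} therefore gives (C1), and also
\begin{equation}\label{eq:G0}
|G^0_{yy'}(0)|\le4/N,\qquad y,y'\in Y .
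\end{equation}

Eliminating the vertices of $Z$ adds a Herglotz matrix $\Lambda_Z$, supported on $Y$, to the matrix of $\Gamma-Z$. By Lemma~\ref{lem:contract}, the entries of $\Lambda_Z(0)$ are $O(|Z|)$. Lemmas~\ref{lem:tail} and~\ref{lem:source} show that, with $\nu$-probability $1-O(N^{-c})$,
\[
\|G^0_{YY}\|\le N^{-0.95},\qquad\|\Lambda_Z\|\le N^{0.05},\qquad|z_+-z_-|\ge N^{-0.05}.
\]
The resolvent identity gives
\[
\Psi_Y=\Psi^0_Y+G^0_{YY}\Lambda_Z\Psi_Y,\qquad g=g^0+(\Psi^0_Y)^T\Lambda_Z\Psi_Y .
\]
Since $\|\Psi^0_Y\|^2\le\|G^0_{YY}\|$, we get $\|\Psi_Y-\Psi^0_Y\|\le2N^{-0.9}\|\Psi^0_Y\|$ and $\|U-U^0\|=O(N^{-0.9})$. Hence each $\varphi^0_\pm$ is within $O(N^{-0.85})$ of a unit eigenvector of $U$. The corresponding eigenfunction of $\Gamma$, suitably normalized, satisfies
\[
\|f_Y-\psi^\pm\|=O(N^{-0.85}).
\]

Apply Lemma~\ref{lem:contract} to the problem in $Z$ with values prescribed on $Y$. For small $\varepsilon$, with probability at least $1-1/N$, all its solutions satisfy $|f_x-f_{y(x)}|\le\|f_Y\|/N$ for $x\in\partial$. Now \eqref{eq:bal} implies $|d_x|\ge1/(10\Delta)$ on $\partial_u$, provided the appropriate solution $z_\pm$ is chosen. That choice has probability $1/2$, and (C2) follows.
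\end{proof}

\subsection{Vertices that do not separate their neighborhood}

\begin{lem}\label{lem:A}
For every $\rho\ge1$ there is $r=r(\rho,\Delta)$ such that, if $B(o,\rho)-o$ is connected and $\dist(o,e_0)>r$, then $o$ is an $r$-site.
\end{lem}

\begin{proof}
Let $b=\Delta^{\rho+2}$. The complement of $B(o,\rho)$ has at most $b$ components. Choose $N_1\ge N_0$ large in terms of $b$, and put $N_{j+1}=N_j^{2000}$. For some $N\in\{N_2,\dots,N_{b+2}\}$, no component has size in $[N^{1/2000},N)$. Let $Z$ be the ball together with all components of size less than $N$. Then $|Z|\le N^{1/1000}$ and $1\le|Y|\le b$. Choose a connected subgraph of $\Gamma-Z$ with $N$ vertices around each $y\in Y$, and let $F_0$ be a spanning forest of their union.

The maximum of $|\psi^\pm_y|$ over $y$ and the sign is at least $(2b)^{-1/2}$. Fix $y\in Y$ at which it is attained with probability at least $1/b$. By Lemma~\ref{lem:route}, it suffices to find a route with $y(x)=y$ for all $x\in\partial_u$.

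Take a minimal tree $\mathcal T$ in $(B(o,\rho)-o)\cup\{y\}$ that contains $y$ and all neighbors of $o$. It has a leaf $o'\ne y$, and by minimality $o'$ is a neighbor of $o$. Suppose that every component of $\Gamma-\{o,o'\}$ meets $Y$. Then $\mathcal T-o'$ extends to a forest rooted in $Y$ and covering $Z\setminus\{o,o'\}$. This gives the required route, with core $(o,o')$.

Otherwise some component $\mathcal P$ of $\Gamma-\{o,o'\}$ is contained in $Z$. It is disjoint from $\mathcal T$, so it is attached only to $o'$. Let $o'=x_0,x_1,\dots,x_l$ be a longest simple path starting at $o'$ in $\mathcal P\cup\{o'\}$. All neighbors of $x_l$ lie on this path, so $l\ge3$. A neighbor of $x_{l-1}$ off the path is the endpoint of another longest path. Having degree at least three, it is adjacent to one of $x_0,\dots,x_{l-2}$. Thus all boundary vertices of the core $(x_l,x_{l-1})$ can be joined to $o'$ while avoiding the core, and then to $y$ through $\mathcal T$.

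All parameters in this construction are bounded in terms of $\rho$ and $\Delta$.
\end{proof}

\subsection{Neighborhoods in which every vertex separates}

This case includes the graphs of large girth. Let $R$ be a large integer, and put
\[
m=\lfloor R^{1/3}\rfloor,\qquad t=\lfloor R^{1/2}\rfloor .
\]

We first record from which directions the source reaches a ball. Let $B'=B(x,R+m+t+2)$ be disjoint from $e_0$. Open the source and all edges $l$ with exactly one endpoint in $B'$. Let $h_l\in\mathbb C^2$ be the row of $\Psi$ at the outer endpoint of $l$, and let $H^2=\sum_l\|h_l\|^2$. These quantities depend only on the phases outside $B'$, and $H>0$ almost everywhere.

Fix a geodesic between each ordered pair of vertices. We define two probability measures on the geodesics starting at $x$.
\begin{itemize}
\item Under $\pi_x$ the endpoint is uniform in $B(x,R-m-t-1)$.
\item Under $\pi'_x$ it is the inner endpoint of $l$, where $l$ has probability $\Ex(\|h_l\|^2/H^2)$. If $B'$ meets $e_0$, put $\pi'_x=\pi_x$.
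\end{itemize}
The \emph{load} of a vertex $y$ is
\[
\sum_{x\in B(y,t)}(\pi_x+\pi'_x)(\text{the geodesic passes through }y).
\]
The loads add up to at most $2(t+1)|\V|$. This is a finite form of the mass transport principle \cite{BLPS}. Call $y$ \emph{overloaded} if its load exceeds $2^{t/4}$. Then
\begin{equation}\label{eq:load}
\#\{\text{overloaded vertices}\}\le2(t+1)2^{-t/4}|\V| .
\end{equation}

\begin{lem}\label{lem:B}
Let $R$ be large in terms of $\Delta$. Suppose that $\dist(o,e_0)>3R$, that every vertex of $B(o,3R-1)$ is a cut vertex of $\mathcal B=B(o,3R)$, and that $B(o,m+1)$ contains no overloaded vertex. Then $o$ is an $r$-site, with $r=r(R,\Delta)$.
\end{lem}

\begin{proof}
\emph{Step 1: sides.} A \emph{side with root $x$} is a component of $\mathcal B-x$. We use the following observation twice.
\begin{quote}
$(*)$ Let $x\ne x'$ be adjacent to a connected set $\mathcal C$ and lie outside it. Let $S,S'$ be sides with roots $x,x'$ that miss $\mathcal C$. Then $S\cup\{x\}$ and $S'\cup\{x'\}$ are disjoint.
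\end{quote}
Indeed, $x'\notin S$, so $S\cup\{x\}$ lies in the side of $x'$ that contains $\mathcal C$.

Let $S$ be a side with root $x\in B(o,2R)$. Choose a neighbor $x'\in S$ of $x$, and two further neighbors $x_1,x_2$ of $x'$. Each $x_i$ has a side missing $x'$. These two sides lie in $S$, and they are disjoint by $(*)$. Thus $S$ contains two disjoint sides whose roots lie in $S$, within distance two of $x$. By iteration, if $x\in B(o,R)$ and $1\le j\le R/2$, then $S$ has at least $2^j$ vertices within distance $2j$ of $x$.

\emph{Step 2: the mirrors.} Let $Z=B(o,m)$, so that $Y$ is the sphere of radius $m+1$. Let $F_0$ be a spanning forest of $B(o,R)-Z$, with one tree in each component. For $y\in Y$ choose a side $S_y$ with root $y$ that misses $Z$. It has at least $2^{\lfloor t/2\rfloor}$ vertices in $B(y,t)$. Since $y$ is not overloaded, one of them, $y'$, satisfies
\begin{equation}\label{eq:yprime}
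(\pi_{y'}+\pi'_{y'})(\text{the geodesic passes through }y)\le1/2 .
\end{equation}
A geodesic from $y'$ which avoids $y$ stays in $S_y$. Hence $S_y$ contains at least half of $B(y',R-m-t-1)$, and
\[
|S_y\cap B(o,R)|\ge N:=\big\lceil\tfrac12\Delta^{-2m-2t-2}\,|B(o,R)|\big\rceil .
\]
A geodesic from $o$ to a point of $S_y$ passes through $y$. So $S_y\cap B(o,R)$ lies in the tree of $F_0$ containing $y$. By Step~1, $cR\le\log N\le CR$, and we are in the setting of Lemma~\ref{lem:route}. From now on we condition on the $\varepsilon$-box of $F_0$, with $\varepsilon$ small in terms of $R$ and $\Delta$.

\emph{Step 3: each mirror is often reached.} Call $y\in Y$ \emph{bright} if $\|\Psi^0_y\|\ge N^{-3/4}\|\Psi^0_Y\|$. We claim that
\begin{equation}\label{eq:bright}
\Prob(y\text{ is bright})\ge1/12\qquad\text{for every }y\in Y .
\end{equation}

Use $h_l$ and $H$ for the ball $B'=B(y',R+m+t+2)$, which contains $B(o,R+1)$. They are the same for $\Gamma$ and $\Gamma-Z$. Let $x_l$ be the inner endpoint of $l$. Call $l$ \emph{good} if the geodesic from $y'$ to $x_l$ avoids $y$. By \eqref{eq:yprime}, with probability at least $1/3$,
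\[
\sum_{l\text{ good}}\|h_l\|^2\ge H^2/4 .
\]
Freeze the phases outside $B'$ at such a point, and freeze the phases of $F_0$. Expectations are now taken over the remaining edges meeting $B'$.

We first bound $\Psi^0_Y$ from above. Fix $x\in Y$, add $iN$ to the diagonal entry at $x$ of the matrix of $\Gamma-Z$, and mark the resulting objects by a hat. As in Lemma~\ref{lem:source},
\[
N\|\hat\Psi_x\|^2=\Tr(\Im\hat g-\hat g\hat g^*).
\]
The right side is concave in $\hat g$. The matrix $\hat g$ is bounded and holomorphic in the variables $z_l$, so its mean is its value with the edges $l$ open. At that value the right side equals $H^2$. Therefore $\Ex\,N\|\hat\Psi_x\|^2\le H^2$. Also $\Psi^0_x=(1-iNG^0_{xx})\hat\Psi_x$. By \eqref{eq:G0} and Lemma~\ref{lem:tail}, $\Prob(\sqrt N\|\Psi^0_x\|>\eta H)\le C\eta^{-1/2}$ for $\eta\ge1$. A union bound over $Y$ gives
\begin{equation}\label{eq:upper}
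\Ex\log\|\Psi^0_Y\|\le\log H-\tfrac12\log N+O(m).
\end{equation}

Next we bound $\Psi^0_y$ from below. It vanishes when all $z_l=0$, and its linear part in these variables is
\[
-2i\sum_lz_l\,G^{\mathrm{in}}_{yx_l}\,h_l ,
\]
where $G^{\mathrm{in}}$ is the value of $G^0$ with the edges $l$ open.

Let $l$ be good. The geodesic from $x_l$ to $y'$ stays in $S_y$ and enters $B(o,R)$ after $O(t)$ steps. It enters at a vertex of the tree of $F_0$ containing $y$. Open all edges except this initial segment and $F_0$. The lowest Taylor coefficient of $G^{\mathrm{in}}_{yx_l}$ is then a product of $O(t)$ factors of the form $2/\deg x$ and one entry of $G^0(0)$ within that tree. By Lemma~\ref{lem:contract}, this entry has modulus at least $c/|B(o,R)|$. Two applications of Lemma~\ref{lem:jensen}(1) give
\[
\Ex\log|G^{\mathrm{in}}_{yx_l}|\ge-\log N-O(t).
\]

Choose $j\in\{1,2\}$ with $\sum_{l\text{ good}}|h_{l,j}|^2\ge H^2/8$. Both parts of Lemma~\ref{lem:jensen}, followed by concavity of the logarithm, yield
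\begin{equation}\label{eq:lower}
\Ex\log\|\Psi^0_y\|\ge\tfrac12\Ex\log\sum_{l\text{ good}}|h_{l,j}|^2|G^{\mathrm{in}}_{yx_l}|^2-C\ge\log H-\log N-O(t).
\end{equation}
By \eqref{eq:upper} and \eqref{eq:lower}, the nonnegative variable $\log(\|\Psi^0_Y\|/\|\Psi^0_y\|)$ has mean at most $(\frac12+o(1))\log N$ as $R\to\infty$. By Markov's inequality it is at most $\frac34\log N$ with probability at least $1/4$. This proves \eqref{eq:bright}.

\emph{Step 4: large subsets of $Y$ surround a core.} Say that $Y'\subset Y$ \emph{surrounds} a core if every $x\in\partial$ has a side that misses the core and meets $Y'$. We construct a probability measure $\lambda$ on $Y$ such that every $Y'$ with
\begin{equation}\label{eq:dense}
\lambda(Y')>\Big(1-\frac1{2\Delta}\Big)^{\lfloor m/7\rfloor}
\end{equation}
surrounds a core with $\{u,v\}\cup\partial\subset Z$.

Given a side $S$, choose disjoint sides $S_1,S_2\subset S$ as in Step~1. Choose in the same way a side $S_3\subset S_1$ with root in $S_1$. Choose a core in $S_3$ next to its root. Then $\partial\subset S_1$, and $\partial$ is within distance seven of the root of $S$. For each $x\in\partial$ choose a side $S(x)$ with root $x$ that misses the core.

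If $S(x)$ does not contain the root of $S_1$, then $S(x)\subset S_1$, and we put $S'(x)=S(x)$. Otherwise $S(x)$ contains the connected set $\mathcal B\setminus S_1$, and we put $S'(x)=S_2$. In both cases $S'(x)\subset S\cap S(x)$. Pass from $S$ to $S'(x)$, with $x$ uniform in $\partial$.

Start from a side with root $o$ and make $\lfloor m/7\rfloor$ such steps. The last side has its root in $Z$ and has more than $|Z|$ vertices, so it meets $Y$. Choose a vertex of $Y$ in it, and let $\lambda$ be the law of this vertex. Suppose that $Y'$ surrounds none of the cores used. Then each step leads, with probability at least $1/(2\Delta)$, to a side disjoint from $Y'$. The sides are nested, so \eqref{eq:dense} fails.

\emph{Step 5: a balanced route.} For each bright $y$ choose a sign with $|\psi^\pm_y|\ge N^{-3/4}/\sqrt2$. Color $y$ by this sign and by the integer $\lfloor\log_2|\psi^\pm_y|\rfloor$. There are $O(R)$ colors. By \eqref{eq:bright}, with probability at least $1/24$ the bright vertices have $\lambda$-measure at least $1/24$. In that case one color class $Y'$ has measure at least $c/R$. It satisfies \eqref{eq:dense}, and so it surrounds a core.

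For each $x\in\partial$ choose $y(x)\in Y'$ in a side of $x$ missing the core. Join $x$ to $y(x)$ by a simple path in $Z\cup\{y(x)\}$, fixed in advance for each pair of endpoints. After leaving $x$, this path stays in that side. By $(*)$ the paths are disjoint and avoid the core. They form a route, and it is balanced because all $y(x)$ have the same color.

Only $e^{O(m)}$ routes can arise in this way. One of them is therefore balanced with probability at least $e^{-O(m)}\ge4e^{-\sqrt{\log N}}$, and Lemma~\ref{lem:route} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $R$ so large that Lemma~\ref{lem:B} holds and that, by \eqref{eq:load}, at most $|\V|/4$ vertices lie within distance $m+1$ of an overloaded vertex. Call $x$ \emph{separating} if it is a cut vertex of $B(x,6R)$. Put $b=\Delta^{3R+1}$.

If at least $|\V|/(4b)$ vertices are not separating, we apply Lemma~\ref{lem:A} to them. Otherwise, for at least $3|\V|/4$ vertices $o$, the ball $B(o,3R)$ consists of separating vertices. Each $x\in B(o,3R-1)$ then has two neighbors that are disconnected in $B(x,6R)-x$, and hence in $B(o,3R)-x$. So Lemma~\ref{lem:B} applies to at least $|\V|/2$ vertices, apart from a bounded number near the source.

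In both cases there are at least $c|\V|-C$ vertices which are $r$-sites, with $r=r(\Delta)$. Since $\beta\le\Delta|\V|$, for large $\beta$ we can choose $n\ge c\beta$ of them at mutual distances greater than $2r$. The edge sets $K\cup F$ of their cavities are disjoint.

Let $T_1,\dots,T_n$ be the functions of Proposition~\ref{prop:cavity}, with distinguished edges $e_1,\dots,e_n$. For $j\ne j'$, every frequency of $T_j\overline{T_{j'}}$ is negative at $e_j$ and positive at $e_{j'}$. By Lemma~\ref{lem:fourier},
\[
\int T_j\overline{T_{j'}}\,d\mu=0 .
\]
The $T_j$ have mean zero and norm at most one, and $|\int\sigma T_j\,d\mu|\ge c$. Bessel's inequality gives
\[
\Var_\mu(\sigma)\ge\sum_{j=1}^n\Big|\int\sigma T_j\,d\mu\Big|^2\ge c\beta .
\]
This holds for every choice of the source. Proposition~\ref{prop:BG} completes the proof. \qed

\section{Discussion}\label{sec:disc}

The proof gives slightly more than Theorem~\ref{thm:main}. The bound holds for each measure $\mu_e$ separately. It therefore holds on the whole polytope of surplus distributions of a graph described in \cite{ABB2}, including the limits in which one edge carries almost all of the length.

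We have not shown that distant parts of an eigenfunction are weakly correlated, and the argument does not need this. It uses only the existence of many special observables whose correlations vanish identically. For the same reason it says nothing about the other two assertions of the universality conjecture, the upper bound on the variance and the shape of the limiting law. Our constant is very small, and because of the compactness argument in Proposition~\ref{prop:cavity} it is not explicit.

The restrictions on the degrees enter in two places. A cavity gives a bounded contribution, so we obtain at most a constant times $|\V|$. When the degrees are unbounded, one would need a contribution from each edge. When leaves are allowed, $\beta$ may be much smaller than $|\V|$, and (C2) need not hold with a fixed probability at any one place. Lemma~\ref{lem:fourier} and the construction of the test functions do not depend on these counting issues, and they may be useful in both cases.

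\appendix
\section{Auxiliary estimates}

In the first two lemmas the variables $z_j$ are independent and uniform on the unit circle. The replacement of an average by a value at a complex point is the mechanism of Lloyd's model \cite{Lloyd}.

\begin{lem}\label{lem:tail}
Let $\Phi$ be a symmetric $j\times j$ Herglotz matrix, and suppose that the entries of $\Phi(0)$ have modulus at most $b$. Then $\Prob(\|\Phi\|>\eta)\le Cj^3b/\eta$, with an absolute constant $C$.
\end{lem}

\begin{proof}
Let $j=1$. The function $\Phi/(\Phi+i\eta)$ is bounded and holomorphic. Its real part is nonnegative, and is at least $1/2$ where $|\Phi|\ge\eta$. Its mean is its value at zero, which has modulus at most $b/\eta$. In general, apply this to the diagonal entries and to $\Phi_{xx}+2\Phi_{xy}+\Phi_{yy}$, and take a union bound.
\end{proof}

\begin{lem}\label{lem:jensen}
\begin{enumerate}
\item Let $\Phi$ be rational and holomorphic in the polydisc. Let $\Phi_j$ be its homogeneous part of degree $j$ in some group of the variables, and suppose that the parts of lower degree vanish. Then $\Ex\log|\Phi|\ge\Ex\log|\Phi_j|$.
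\item For complex numbers $b_j$ one has $\Ex\log|\sum_jb_jz_j|\ge\frac12\log\sum_j|b_j|^2-C$, with an absolute constant $C$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), multiply the variables of the group by $\zeta$ and apply Jensen's formula in $\zeta$. Part (2) is Ullrich's theorem \cite{Ull}.
\end{proof}

\begin{lem}\label{lem:contract}
Let the phases of a forest lie in $(0,\varepsilon)$, and fix the other variables. Consider the equation $Mf=\xi$. Values of $f$ may be prescribed on a set meeting each tree at most once, in which case the equations on that set are dropped. Suppose that the corresponding problem with each tree contracted to a vertex is uniquely solvable. Then, as $\varepsilon\to0$, the solution converges to that of the contracted problem, uniformly in the small phases.

The contracted problem is uniquely solvable when all other edges are open, provided that each unknown vertex meets one of them. It is then uniquely solvable for almost all real phases. With all other edges open, $(-M^{-1})_{xy}\to i/n$ if $x$ and $y$ lie in a tree meeting $n$ open half-edges, and $(-M^{-1})_{xy}=0$ if they lie in different trees.
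\end{lem}

\begin{proof}
Subtract an extension of the prescribed values which is constant on the trees. By \eqref{eq:M}, $M=M_1-\mathcal L+O(\varepsilon)$, where $M_1$ comes from the other edges and $\mathcal L$ is a weighted Laplacian of the forest. The kernel of $\mathcal L$ consists of the admissible functions that are constant on the trees. On its orthogonal complement, $\mathcal L\ge c/\varepsilon$, with $c$ depending on the forest. The Schur complement onto the kernel therefore converges to the compression of $M_1$, which is the matrix of the contracted problem. When the other edges are open, that matrix is diagonal with entries $in$. In particular its determinant is a nonzero rational function.
\end{proof}

\end{document}
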